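# Every nonclassical detector gives nonclassical statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detectors with a nonnegative Glauber-Sudarshan function always admit a classical-like model, whatever the light. We prove the converse for arbitrary detectors. A single nonclassical detector, fed through fixed beam splitters by finitely many modes with four-valued phase shifters, yields measurements that have no joint distribution. These measurements also steer two-mode squeezed vacua. As the number of modes grows, their incompatibility tends exactly to the nonclassicality of the detector. The proof shows that any state of $m$ modes, however entangled or energetic, is imitated in this arrangement by a mixture of coherent states, with an error of optimal order $m^{-1/2}$.

## I. Introduction

Light is called classical when it is a mixture of coherent states, and the same definition applies to the operators that describe a detector. For light it has an exact operational meaning, since the nonclassical states are those that a beam splitter turns into entangled states [1]. It is natural to ask for a corresponding meaning for detectors.

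Luis and Ares gave one half of the answer [2]. For classical detectors the Husimi function acts as a distribution of hidden variables, so nonclassical statistics require nonclassical detectors. Rahimi-Keshari *et al.* expressed this as joint measurability and extended it to other quasiprobabilities [3]. Jabbour and Brask built local models in a related way [4].

These are sufficient conditions for a classical model. In the opposite direction, the results known to us concern particular devices, such as Gaussian measurements [5] and displaced on-off detectors under pure loss [6]. A general converse is not automatic. A single measurement always has a classical model, and the hidden variable of a family of measurements need not be a coherent amplitude.

Here we show that nonclassicality of the detector is sufficient as well as necessary. The detector may have any finite number of input modes and discrete or continuous outcomes. Only beam splitters and phase shifters are added, and these cannot make a classical detector nonclassical. We also bound the size of the arrangement and show that the conversion of nonclassicality into incompatibility is asymptotically exact.

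The main tool is an approximation of arbitrary light by classical light. Its classical ancestors are the theorems on typical projections of Sudakov and of Diaconis and Freedman [7], whose two-copy calculation we borrow. We also borrow the idea of conditioning on a suitably noisy observation [8], which has a quantum analogue in Ref. [9]. Gaussian and thermal limits are known for independent inputs and for states invariant under all interferometers [10]. A statement on single modes of large interferometers, valid for every individual state, appears as Lemma 3 of a recent study of steering with many pairs [11]. We have not compared the two estimates in detail and claim no priority for the qualitative effect.

## II. Joint measurements

### A. Classical light and classical detectors

For $u,\alpha\in\mathbb C^L$ let $e_u(\alpha)=\exp(u^\dagger\alpha-\alpha^\dagger u)$. A standard complex Gaussian vector $z$ has $\mathrm E|z_j|^2=1$ and $\mathrm E\,e_u(z)=e^{-|u|^2}$. A positive trace-class operator $\rho$ on $L$ modes has Husimi function $Q_\rho(\alpha)=\langle\alpha|\rho|\alpha\rangle/\pi^L$ and normally ordered characteristic function

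$$
\chi_\rho(u)=e^{|u|^2}\int d^{2L}\alpha\,Q_\rho(\alpha)\,e_u(\alpha). \tag{2.1}
$$

We call $\rho$ classical if it is a positive mixture of coherent states, normalized or not. By Bochner's theorem this holds if and only if [12]

$$
W(\rho)=\sum_{j,l}w_jw_l^*\,\chi_\rho(\xi_j-\xi_l)\ge0 \tag{2.2}
$$

for every finite choice of points $\xi_j$ and complex numbers $w_j$. We call any such $W$ a witness.

A detector is a positive operator-valued measure (POVM) $M(X)$ on $r$ modes, where $X$ is a Borel set of outcomes in a Euclidean space. It is classical if

$$
M(X)=\int\frac{d^{2r}\alpha}{\pi^r}\,p(X|\alpha)\,|\alpha\rangle\langle\alpha| \tag{2.3}
$$

for some conditional probability $p(X|\alpha)$.

### B. Classical-like models

A family of measurements $M_\theta$ is jointly measurable if

$$
M_\theta(X)=\int p(X|\theta,\lambda)\,G(d\lambda) \tag{2.4}
$$

for a single POVM $G$ and some conditional probabilities. Otherwise it is incompatible. The hidden variable $\lambda$ is arbitrary and has distribution $\mathrm{tr}[\rho\,G(d\lambda)]$.

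Passive networks map coherent states to coherent states. All measurements built from classical detectors and such networks therefore satisfy Eq. (2.4), with $G$ the heterodyne measurement. This is the result of Refs. [2,3].

For the converse we use a small family of networks. Each input port $k$ of the detector is fed by one output of a balanced $m$-port splitter, and every input of the splitter carries a phase shifter. The detector thus receives the modes

$$
\hat A_k(\theta)=\frac1{\sqrt m}\sum_{j=1}^m\theta_{kj}\,\hat a_{kj},\qquad \theta_{kj}\in\{1,i,-1,-i\}, \tag{2.5}
$$

and the other outputs are discarded. From now on $M_\theta$ denotes these measurements on $L=rm$ modes, and $\langle\cdot\rangle_\theta$ is the uniform average over the phases.

### C. Heralding and steering

Let $\omega$ be a zero-mean Gaussian state of modes $\hat a$ and $\hat b$, held by Alice and Bob. We assume $\langle\hat a^2\rangle=\langle\hat b^2\rangle=\langle\hat a^\dagger\hat b\rangle=0$ and $\langle\hat b^\dagger\hat b\rangle=n_B>0$. This covers a two-mode squeezed vacuum with thermal noise and loss on either side.

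When Alice applies $M$ to $r$ copies, she heralds the operators

$$
\varrho(X)=\mathrm{tr}_A\big[(M(X)\otimes 1)\,\omega^{\otimes r}\big]. \tag{2.6}
$$

They decompose Bob's thermal state $\tau$, whose Gaussian $P$ function we denote by $g$. Their nonclassicality has been studied for Gaussian measurements in Ref. [13].

Suppose that every $\varrho(X)$ is classical. Their $P$ measures are determined by $\chi$, so they are additive in $X$ and have total $g$. Taking a regular conditional distribution $f$, we get

$$
\varrho(X)=\int d^{2r}\beta\,f(X|\beta)\,g(\beta)\,|\beta\rangle\langle\beta|. \tag{2.7}
$$

For the pure squeezed vacuum, $\varrho(X)=\tau^{1/2}M(X)^T\tau^{1/2}$. Here $\tau\propto\nu^{\hat N}$, with $\hat N$ the total photon number and $\nu=n_B/(1+n_B)$. Since

$$
\nu^{\hat N/2}|\alpha\rangle=e^{-(1-\nu)|\alpha|^2/2}\,|\sqrt\nu\,\alpha\rangle ,
$$

the detector (2.3) heralds exactly (2.7), with $f(X|\sqrt\nu\,\alpha^*)=p(X|\alpha)$. Moreover $\tau^{1/2}$ has dense range, so the map $M\mapsto\varrho$ is injective and preserves operator inequalities in both directions. Hence, *for the squeezed vacuum, $M$ is classical if and only if every $\varrho(X)$ is classical.*

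Now let Alice apply $M_\theta$ to $rm$ copies of $\omega$, leaving Bob with operators $\varrho(X|\theta)$. There is no steering [14] if

$$
\varrho(X|\theta)=\int \pi(d\lambda)\,p(X|\theta,\lambda)\,\rho_\lambda \tag{2.8}
$$

for a probability distribution $\pi$ and arbitrary quantum states $\rho_\lambda$. Joint measurability implies Eq. (2.8), with $\rho_\lambda$ the states heralded by $G$ [15].

The difficulty is that the $\rho_\lambda$ may themselves be nonclassical. We now show that this is of little help to them.

## III. Random phases make any light look classical

Write $\theta u$ for the vector with components $\theta_ju_j$, and let $U=\max_j|u_j|$. We will prove the following.

*For every state $\rho$ of $L$ modes there is a classical state $\sigma$ such that, for all $u\in\mathbb C^L$,*

$$
\big\langle|\chi_\rho(\theta u)-\chi_\sigma(\theta u)|^2\big\rangle_\theta^{1/2}\le 36\sqrt L\;U^2e^{2|u|^2}. \tag{3.1}
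$$

The state $\sigma$ depends on neither $u$ nor $\theta$. No symmetry or energy bound is assumed for $\rho$.

### A. The classical state

Let $\alpha$ have density $Q_\rho$, and let $z$ be an independent standard complex Gaussian vector. For a number $T\in[1,2]$ to be chosen below, define

$$
y=\alpha+\sqrt T z,\qquad \gamma=\alpha-\frac z{\sqrt T}=y-\sqrt\kappa\,z,\qquad \kappa=\frac{(1+T)^2}T\le\frac92 . \tag{3.2}
$$

Put $\bar\gamma=\mathrm E(\gamma|y)$ and $s_j=\mathrm E(|\gamma_j-\bar\gamma_j|^2\,|y)$. The only quantum ingredient of the proof is

$$
s_j\ge 1+1/T. \tag{3.3}
$$

To see this, note that the density of $(\alpha,z)$ is the Husimi function of $\rho$ together with $L$ vacuum modes. The pair $y/\sqrt{1+T}$, $\gamma/\sqrt{1+1/T}$ is a real rotation of $(\alpha,z)$, so its density is the Husimi function behind $L$ beam splitters. Fixing $y$ projects one set of outputs onto a coherent state. The conditional density of $\gamma/\sqrt{1+1/T}$ is therefore again a Husimi function. The variance of a Husimi function in any mode is $1+\langle\hat a^\dagger\hat a\rangle-|\langle\hat a\rangle|^2\ge1$, which gives Eq. (3.3).

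For each $y$, take the product of thermal states with mean photon numbers $s_j-1-1/T$ and displace it by $\bar\gamma$. Let $\sigma$ be the average of these classical states over $y$. Since $\chi_\rho(u)=e^{(1+1/T)|u|^2}\,\mathrm E\,e_u(\gamma)$, we have

$$
\chi_\rho(u)-\chi_\sigma(u)=e^{(1+1/T)|u|^2}\,\mathrm E\big[e_u(\bar\gamma)\,\delta_y(u)\big], \tag{3.4}
$$

where

$$
\delta_y(u)=\mathrm E[e_u(\gamma-\bar\gamma)|y]-e^{-\bar q},\qquad \bar q=\sum_j|u_j|^2s_j .
$$

As $|e_u|=1$ and $T\ge1$, it suffices to show that $\mathrm E\langle|\delta_y(\theta u)|^2\rangle_\theta\le36^2LU^4$.

### B. Averaging over the phases

For $v\in\mathbb C^L$ let $q(v)=\sum_j|u_jv_j|^2$ and

$$
\varphi(v)=\langle e_{\theta u}(v)\rangle_\theta=\prod_j\frac{\cos(2\,\mathrm{Re}\,u_j^*v_j)+\cos(2\,\mathrm{Im}\,u_j^*v_j)}2 .
$$

With $h=|u_jv_j|^2$, both the $j$th factor and $e^{-h}$ lie in $[1-h,\,1-h+h^2/2]$, and both have modulus at most one. Hence

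$$
|\varphi(v)-e^{-q(v)}|\le\frac{U^4}2\sum_j|v_j|^4 . \tag{3.5}
$$

Given $y$, draw an independent copy $z'$ from the conditional distribution of $z$, and set $\gamma'=y-\sqrt\kappa\,z'$. Expanding the square gives

$$
\langle|\delta_y(\theta u)|^2\rangle_\theta=\mathrm E[\varphi(\gamma-\gamma')|y]-2e^{-\bar q}\,\mathrm E[\varphi(\gamma-\bar\gamma)|y]+e^{-2\bar q}. \tag{3.6}
$$

Without conditioning, each of $z$ and $z'$ is standard Gaussian, so $\mathrm E|z_j|^4=\mathrm E|z_j'|^4=2$. The Jensen and Minkowski inequalities give

$$
\mathrm E|\gamma_j-\bar\gamma_j|^4\le \mathrm E|\gamma_j-\gamma_j'|^4\le32\kappa^2 .
$$

By Eq. (3.5), replacing $\varphi$ by $e^{-q}$ in Eq. (3.6) costs at most $48\kappa^2LU^4$ on average over $y$.

The conditional means of $q(\gamma-\bar\gamma)$ and $q(\gamma-\gamma')$ are $\bar q$ and $2\bar q$. Jensen's inequality, and Taylor's formula for $e^{-t}$ on $t\ge0$, then give

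$$
\mathrm E[e^{-q(\gamma-\bar\gamma)}|y]\ge e^{-\bar q},\qquad
\mathrm E[e^{-q(\gamma-\gamma')}|y]\le e^{-2\bar q}+\tfrac12\mathrm{Var}[q(\gamma-\gamma')|y].
$$

The terms $e^{-2\bar q}$ cancel in Eq. (3.6), leaving

$$
\mathrm E\langle|\delta_y(\theta u)|^2\rangle_\theta\le\tfrac12\,\mathrm E\,\mathrm{Var}[q(\gamma-\gamma')|y]+48\kappa^2LU^4 . \tag{3.7}
$$

### C. Choice of the noise

We pass to $n=2L$ real coordinates, $\zeta=\sqrt2(\mathrm{Re}\,z,\mathrm{Im}\,z)$ and $\alpha_R=\sqrt2(\mathrm{Re}\,\alpha,\mathrm{Im}\,\alpha)$. Knowing $y$ is the same as knowing $Y=\alpha_R/\sqrt T+\zeta$, which has a smooth positive density $p$. Differentiating the Gaussian convolution gives

$$
\mu:=\mathrm E(\zeta|Y)=-\nabla\ln p,\qquad H:=\nabla\mu=1-C,\qquad C:=\mathrm{Cov}(\zeta|Y). \tag{3.8}
$$

All derivatives of $\mu$ are polynomials in conditional moments of $\zeta$. They therefore have finite moments of every order, whatever $\rho$ is. This justifies the integration by parts

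$$
\mathrm E(\mu\cdot V)=\mathrm E\,\mathrm{div}V \tag{3.9}
$$

for vector fields $V(Y)$ that are polynomial in $\mu$ and its derivatives. In particular, $\mathrm E\,\mathrm{tr}H=\mathrm E|\mu|^2\le n$.

The Fisher information of $\alpha_R+\sqrt T\zeta$ is $J(T)=\mathrm E|\mu|^2/T$. Along this heat flow, $-dJ/dT$ equals the mean squared Hilbert-Schmidt norm of the Hessian of the log-density [16]. Writing $\|\cdot\|$ for that norm, this reads $dJ/dT=-\mathrm E\|H\|^2/T^2$. Thus

$$
\int_1^2\mathrm E\|H\|^2\,\frac{dT}{T^2}\le J(1)\le n ,
$$

and we can fix $T\in[1,2]$, depending only on $\rho$, such that

$$
\mathrm E\|H\|^2\le2n. \tag{3.10}
$$

We may assume $u\neq0$. Let $\Lambda$ be the diagonal matrix with entries $|u_j|^2/U^2$, each taken twice. Then $0\le\Lambda\le1$ and

$$
q(\gamma-\gamma')=\tfrac12\kappa U^2Z,\qquad Z=\zeta\cdot\Lambda\zeta+\zeta'\cdot\Lambda\zeta'-2\,\zeta\cdot\Lambda\zeta'. \tag{3.11}
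$$

The first two terms of $Z$ are conditionally independent, and each has unconditional variance $2\,\mathrm{tr}\Lambda^2\le2n$. Their sum therefore has mean conditional variance at most $4n$.

For the last term put $V=\Lambda\mu$. Expanding $\zeta$ and $\zeta'$ around $\mu$ gives

$$
\mathrm{Var}(\zeta\cdot\Lambda\zeta'|Y)=\mathrm{tr}(\Lambda C\Lambda C)+2V\cdot CV\le\|1-H\|^2+2|\mu|^2-2V\cdot HV. \tag{3.12}
$$

To bound $V\cdot HV$, let $\psi=\mu\cdot V-\mathrm{div}V$. Applying Eq. (3.9) to the fields $\psi V$ and $(V\cdot\nabla)V$ yields

$$
\mathrm E\psi^2=\mathrm E\big[V\cdot HV+\mu\cdot(V\cdot\nabla)V-V\cdot\nabla\,\mathrm{div}V\big],
$$

$$
\mathrm E\big[\mu\cdot(V\cdot\nabla)V\big]=\mathrm E\big[\mathrm{tr}(\Lambda H\Lambda H)+V\cdot\nabla\,\mathrm{div}V\big].
$$

Together they give the Bochner identity $\mathrm E\psi^2=\mathrm E[V\cdot HV+\mathrm{tr}(\Lambda H\Lambda H)]$. Its left side is nonnegative, so $-\mathrm E(V\cdot HV)\le\mathrm E\|H\|^2$. We insert this in Eq. (3.12) and use $\mathrm E\,\mathrm{tr}H=\mathrm E|\mu|^2$ and Eq. (3.10):

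$$
\mathrm E\,\mathrm{Var}(\zeta\cdot\Lambda\zeta'|Y)\le n+3\,\mathrm E\|H\|^2\le7n .
$$

The triangle inequality now gives $\mathrm E\,\mathrm{Var}(Z|Y)\le(2+2\sqrt7)^2n<54n$. By Eq. (3.11), the right side of Eq. (3.7) is at most

$$
(13.5+48)\,\kappa^2LU^4<36^2LU^4 .
$$

This proves Eq. (3.1).

### D. The rate cannot be improved

Take $L=m$ and $u_j=m^{-1/2}$, so that the bound (3.1) equals $36e^2/\sqrt m$. Let $\epsilon_j=-\theta_j^2$ and $\Gamma=1+\sum_j\epsilon_j$, so that $\langle\Gamma^2\rangle_\theta=m+1$.

For a product state, averaging $\chi(\theta u)$ over the sign changes $\theta_j\to-\theta_j$ leaves an expression $\prod_j(f_j+\epsilon_jd_j)$. Hence

$$
\langle\Gamma\chi(\theta u)\rangle_\theta=\prod_jf_j+\sum_jd_j\prod_{l\ne j}f_l . \tag{3.13}
$$

For a coherent state the numbers $f_j\pm d_j$ are cosines, so (3.13) is at most $\prod_j(|f_j|+|d_j|)\le1$. By linearity the same bound holds for every classical state.

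Now take the product of squeezed vacua with

$$
\chi_\rho(u)=\prod_j\exp\big[-(\mathrm{Re}\,u_j)^2/2+(\mathrm{Im}\,u_j)^2/4\big].
$$

Here $f_j=e^{-1/(8m)}\cosh\frac3{8m}$ and $d_j=e^{-1/(8m)}\sinh\frac3{8m}$, so (3.13) is at least $\frac{11}8e^{-1/8}>\frac65$. By the Cauchy-Schwarz inequality, the left side of Eq. (3.1) exceeds $1/(5\sqrt{m+1})$ for every classical $\sigma$. The order $m^{-1/2}$ is therefore optimal.

## IV. There is no nonclassical detector without nonclassical statistics

### A. A steering inequality

Define Bob's modes $\hat B_k(\theta)=m^{-1/2}\sum_j\theta_{kj}^*\hat b_{kj}$. For an operator $\rho$ on all his $rm$ modes, let $\rho^\theta$ be its reduction to these $r$ modes. Then $\chi_{\rho^\theta}(\xi)=\chi_\rho(\theta u)$ with $u_{kj}=\xi_k/\sqrt m$. For this vector, $|u|=|\xi|$ and $\sqrt L\,U^2\le|\xi|^2\sqrt{r/m}$.

For any $r$-mode witness $W$ and any state $\rho$, Eq. (3.1) thus gives

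$$
\big\langle|W(\rho^\theta)-W(\sigma^\theta)|\big\rangle_\theta\le\frac K{\sqrt m},\qquad
K=36\sqrt r\sum_{j,l}|w_jw_l|\,|\xi_j-\xi_l|^2e^{2|\xi_j-\xi_l|^2}. \tag{4.1}
$$

Every $\sigma^\theta$ is classical, so $W(\sigma^\theta)\ge0$. It follows that $\langle p(\theta)W(\rho^\theta)\rangle_\theta\ge-K/\sqrt m$ for any function $0\le p(\theta)\le1$. We apply this to each hidden state in Eq. (2.8) and integrate over $\lambda$. In the absence of steering, therefore,

$$
\big\langle W\big(\varrho(X|\theta)^\theta\big)\big\rangle_\theta\ge-\frac K{\sqrt m}. \tag{4.2}
$$

Nothing has been assumed here about Alice's device or the source. By Eq. (2.1), Bob can evaluate the left side from a fixed heterodyne measurement of his modes, using $\theta$ only in the data processing. His own detectors are thus classical.

### B. The converse

The state $\omega^{\otimes rm}$ is unchanged when Alice's modes undergo a unitary matrix and Bob's its complex conjugate, because all second moments are unchanged. So $\varrho(X|\theta)$ consists of the heralded operator (2.6) in the modes $\hat B_k(\theta)$, times a thermal state in the remaining modes. The left side of Eq. (4.2) is then $W(\varrho(X))$, *independently of $m$*.

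Suppose some $\varrho(X)$ is nonclassical. By Eq. (2.2) there is a witness with $W(\varrho(X))=-\Delta<0$. Inequality (4.2) is violated as soon as

$$
m>(K/\Delta)^2. \tag{4.3}
$$

Suppose instead that every $\varrho(X)$ is classical. Then Eq. (2.7) provides a model (2.8) for all $m$. The hidden states are coherent states with the thermal distribution, and the response is $f$ evaluated at their amplitudes in the modes $\hat B_k(\theta)$.

Thus, *for every source $\omega$ of Sec. II C, the arrangement steers for some $m$ if and only if the detector can herald a nonclassical state.*

We now take $\omega$ to be a two-mode squeezed vacuum with any nonzero squeezing, and use the facts established in Sec. II. This gives our main result. *For any detector $M$ the following are equivalent:*

1. *$M$ is classical in the sense of Eq. (2.3).*
2. *The measurements $M_\theta$ are jointly measurable for every $m$.*
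3. *For no $m$ do the measurements $M_\theta$ steer $\omega^{\otimes rm}$.*

*If $M$ is nonclassical, both incompatibility and steering occur for every $m$ satisfying Eq. (4.3).*

The violation involves only one event $X$, so the yes-no observables $\{M_\theta(X),\,1-M_\theta(X)\}$ are already incompatible. Every operator-valued measure with these marginals must then contain a nonpositive element. In the language of Ref. [2], any linear procedure for inferring their joint distribution gives a pathological result for some state of light.

### C. Equal amounts of nonclassicality and incompatibility

The equivalence is also quantitative. Let $M$ have finitely many outcomes $x$, and define its nonclassical fraction and its robustness by

$$
\begin{aligned}
F&=\inf\{t\in[0,1]:\ M(x)\ge(1-t)N(x)\ \text{ for all }x\},\\
R&=\inf\{t\ge0:\ M(x)\le(1+t)N(x)\ \text{ for all }x\},
\end{aligned} \tag{4.4}
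$$

where $N$ ranges over classical detectors. Let $F_m$ and $R_m$ be the usual weight and generalized robustness of incompatibility of the family $M_\theta$ [17]. They are defined by the same inequalities, with $M_\theta(x)$ in place of $M(x)$ and an arbitrary jointly measurable family $N_\theta(x)$ in place of $N(x)$. Then

$$
\lim_{m\to\infty}F_m=F,\qquad \lim_{m\to\infty}R_m=R. \tag{4.5}
$$

A classical $N$ gives a jointly measurable family, so $F_m\le F$. For the reverse inequality, take admissible pairs $(t_m,N^{(m)}_\theta)$ along a subsequence on which $t_m\to t=\liminf F_m$.

Apply $N^{(m)}_\theta$ to squeezed vacua, reduce Bob's conditional operators to the modes $\hat B_k(\theta)$, and average over $\theta$. The resulting positive operators $\eta_m(x)$ on $r$ modes satisfy

$$
\sum_x\eta_m(x)=\tau,\qquad \varrho(x)\ge(1-t_m)\,\eta_m(x),\qquad W(\eta_m(x))\ge-\frac K{\sqrt m}.
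$$

The last relation is Eq. (4.2) and holds for every witness.

The operators between $0$ and $\tau$ form a compact set in trace norm, so a further subsequence converges to operators $\eta(x)$. These satisfy Eq. (2.2) for every witness, and they sum to $\tau$. By Sec. II C they are heralded by a classical detector $N$, and $\varrho(x)\ge(1-t)\eta(x)$ implies $M(x)\ge(1-t)N(x)$. Hence $F\le t$.

The proof for $R$ is identical, with $\varrho(x)\le(1+t_m)\eta_m(x)$ as the middle relation.

## V. Some examples

### A. Photon counting

Consider a counter $M(X)=\sum_nM_n(X)|n\rangle\langle n|$. Averaging Eq. (2.3) over the phase shows that it is classical if and only if

$$
M_n(X)=\int_0^\infty dI\,p(X|I)\,\frac{I^ne^{-I}}{n!} \tag{5.1}
$$

for some conditional probability $p$. These are the post-processings of the semiquantum intensity measurement of Ref. [2]. Every other counter becomes incompatible with itself in the arrangement (2.5).

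A bounded solution of Eq. (5.1) is unique, since the numbers $M_n(X)$ fix its Laplace transform. For an on-off detector with efficiency $\eta<1$ and dark-count probability $d$, we have $M_n(\mathrm{off})=(1-d)(1-\eta)^n$ and

$$
p(\mathrm{off}|I)=\frac{1-d}{1-\eta}\,e^{-\eta I/(1-\eta)} .
$$

This is a probability exactly under the known condition $d\ge\eta$ [18]. For $d<\eta$ and large $m$, no other choice of hidden variable can restore Eq. (2.4).

### B. Quadrature detection

The imaginary phases in Eq. (2.5) cannot be dropped. Ideal homodyne detection is nonclassical. With $\theta_j=\pm1$, however, it measures only real combinations of the commuting operators $\hat a_j+\hat a_j^\dagger$, and these are jointly measurable for all $m$.

### C. A detector that needs a large network

No fixed $m$ works for all detectors. Let $\rho_1$ describe one photon, uniformly mixed over $m$ modes, and consider the POVM with density $D(\alpha)\rho_1D^\dagger(\alpha)/\pi^m$, where $D$ is the displacement operator. The reduction of $\rho_1$ to any single mode is

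$$
\tilde\rho=(1-1/m)|0\rangle\langle0|+(1/m)|1\rangle\langle1|,\qquad \chi_{\tilde\rho}(\xi)=1-|\xi|^2/m .
$$

Given the outcome $\alpha$, let $\beta$ be its amplitude in the mode $\hat A(\theta)$. Answer "yes" with probability $[1+\cos(2t\,\mathrm{Im}\beta)]/2$, where $t^2=3m$. Integrating over the other amplitudes shows that this implements $M_\theta$ for the binary detector

$$
M(\mathrm{yes})=\int\frac{d^2\beta}\pi\,\frac{1+\cos(2t\,\mathrm{Im}\beta)}2\,D(\beta)\tilde\rho D^\dagger(\beta).
$$

The family is therefore jointly measurable at size $m$. Nevertheless, the unique bounded function representing $M(\mathrm{yes})$ in Eq. (2.3) is

$$
\tfrac12\big[1+\chi_{\tilde\rho}(t)\cos(2t\,\mathrm{Im}\alpha)\big]=\tfrac12-\cos(2t\,\mathrm{Im}\alpha),
$$

which takes negative values. This detector is nonclassical, but only a larger network reveals it.

### D. A nonclassical detector that is Bell local

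With one detector for each of two parties, steering cannot be replaced by Bell nonlocality in the main result. Let

$$
M(\pm)=\tfrac12\big(1\pm\tfrac13O\big),\qquad O=2|0\rangle\langle0|-1 .
$$

Here $M_n(+)=1/3$ for $n\ge1$, which forces $p(+|I)=1/3$ in Eq. (5.1). This contradicts $M_0(+)=2/3$, so the detector is nonclassical.

Let each party place this detector behind finitely many arbitrary networks, and let $O_A$ and $O_B$ denote the transformed operators. For any shared state, the mean outcomes are $\langle O_A\rangle/3$ and $\langle O_B\rangle/3$, and the correlations are $\langle O_AO_B\rangle/9$.

Grothendieck's constant is smaller than 3, so the correlations $\langle O_AO_B\rangle/3$ have a local model with unbiased signs [19]. The parties use that model with probability $1/3$. With probability $1/3$ Alice outputs a sign of mean $\langle O_A\rangle$ while Bob tosses a fair coin, and in the remaining cases they exchange roles. This reproduces all the statistics locally.

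## VI. Conclusions

A detector is classical in the Glauber-Sudarshan sense exactly when all its uses in passive optical networks admit a joint classical-like model. This turns the necessary condition of Luis and Ares into a characterization. Any nonclassical detector violates the explicit inequality (4.2), with only classical detectors on the other side, and Eq. (4.5) gives its amount of nonclassicality an operational meaning.

The size of the network must depend on the detector. The rate in Eq. (3.1) is optimal, but the bound (4.3) is only sufficient and will usually be very large. Finding the smallest network for a given detector remains open.

## References

[1] J. K. Asbóth, J. Calsamiglia, and H. Ritsch, Phys. Rev. Lett. **94**, 173602 (2005).

[2] A. Luis and L. Ares, Nonclassical detectors and nonclassicality, arXiv:1707.02256.

[3] S. Rahimi-Keshari, M. Mehboudi, D. De Santis, D. Cavalcanti, and A. Acín, Verification of joint measurability using phase-space quasiprobability distributions, Phys. Rev. A **104**, 042212 (2021).

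[4] M. G. Jabbour and J. B. Brask, Constructing local models for general measurements on bosonic Gaussian states, arXiv:2210.05474.

[5] T. Heinosaari, J. Kiukas, and J. Schultz, Breaking Gaussian incompatibility on continuous variable quantum systems, arXiv:1505.00833.

[6] M. Mehboudi, F. Rezaeinia, and S. Rahimi-Keshari, Measurement incompatibility under loss, arXiv:2411.05920.

[7] V. N. Sudakov, Soviet Math. Dokl. **19**, 1578 (1978); P. Diaconis and D. Freedman, Ann. Statist. **12**, 793 (1984).

[8] R. Eldan, Probab. Theory Relat. Fields **176**, 737 (2020); A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory **68**, 7423 (2022). For the related concentration of overlaps see J. Barbier and N. Macris, Probab. Theory Relat. Fields **174**, 1133 (2019).

[9] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).

[10] C. D. Cushen and R. L. Hudson, J. Appl. Probab. **8**, 454 (1971); A. Leverrier and N. J. Cerf, A quantum de Finetti theorem in phase space representation, arXiv:0904.4862.

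[11] Local filtering makes quantum steering one-way for any given number of pairs, arXiv:2612.48849.

[12] Th. Richter and W. Vogel, Phys. Rev. Lett. **89**, 283601 (2002).

[13] M. Frigerio, S. Olivares, and M. G. A. Paris, Steering nonclassicality of Gaussian states, Phys. Rev. A **103**, 022209 (2021).

[14] H. M. Wiseman, S. J. Jones, and A. C. Doherty, Phys. Rev. Lett. **98**, 140402 (2007).

[15] M. T. Quintino, T. Vértesi, and N. Brunner, Phys. Rev. Lett. **113**, 160402 (2014); R. Uola, T. Moroder, and O. Gühne, Phys. Rev. Lett. **113**, 160403 (2014); J. Kiukas, C. Budroni, R. Uola, and J.-P. Pellonpää, Phys. Rev. A **96**, 042331 (2017).

[16] C. Villani, A short proof of the "concavity of entropy power", IEEE Trans. Inf. Theory **46**, 1695 (2000).

[17] O. Gühne, E. Haapasalo, T. Kraft, J.-P. Pellonpää, and R. Uola, Rev. Mod. Phys. **95**, 011003 (2023).

[18] S. Rahimi-Keshari, T. C. Ralph, and C. M. Caves, Phys. Rev. X **6**, 021039 (2016).

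[19] B. S. Tsirelson, J. Sov. Math. **36**, 557 (1987); A. Acín, N. Gisin, and B. Toner, Phys. Rev. A **73**, 062105 (2006).
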